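# A short proof that 4-connected vertex sets have 4-connected rooted minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhme, Harant, Kriesell, Mohr and Schmidt proved the following for $k\le 4$: if a set $X$ of more than $k$ vertices of a graph cannot be separated by fewer than $k$ vertices, then the graph has a $k$-connected minor rooted at $X$. For $k\le 3$ the minor can be taken to be topological. We give a short proof of the whole theorem, using only Menger's theorem. The new ingredient is a local rule for finding an edge to contract. After a standard reduction, take a vertex of degree three that has a neighbour of larger degree. Then one of its *other* two edges can be contracted.

## 1. Introduction

Graphs are finite and simple. Let $G$ be a graph and $X\subseteq V(G)$, and call the vertices of $X$ *roots*. A set $S\subseteq V(G)$, which may itself contain roots, *separates $X$* if at least two components of $G-S$ contain roots. Following [1], we write $\kappa_G(X)\ge k$ if $|X|\ge k+1$ and no set of fewer than $k$ vertices separates $X$. Thus $G$ is $k$-connected exactly when $\kappa_G(V(G))\ge k$.

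For an edge $vy$, the graph $G/vy$ is obtained by contracting $y$ into $v$: delete $y$ and join $v$ to all other neighbours of $y$. An *$X$-minor* of $G$ is a graph obtained from $G$ by deleting edges, deleting non-roots, and contracting non-roots into neighbours. A graph $M$ with $X\subseteq V(M)$ is a *topological $X$-minor* of $G$ if $G$ contains a subdivision of $M$ in which each vertex of $M$ represents itself. Both relations are transitive, and every topological $X$-minor is an $X$-minor.

**Theorem** (Böhme, Harant, Kriesell, Mohr and Schmidt [1, Theorem 3]). *Let $k\in\{1,2,3,4\}$, let $G$ be a graph, and let $X\subseteq V(G)$ satisfy $\kappa_G(X)\ge k$. Then:*

*(i) $G$ has a $k$-connected $X$-minor;*

*(ii) if $k\le 3$, then $G$ has a $k$-connected topological $X$-minor.*

Examples in [1] show that (i) fails for $k=5$ and that (ii) fails for $k=4$.

### Previous work

The difficult case is $k=4$, and the only earlier proof I know is the one in [1]. It proceeds through six claims. It first reduces to graphs in which every 3-separator cuts off a single vertex of degree three. It then takes an arbitrary such vertex and two 4-separators containing it. Most of the work is a case analysis of the four corners formed by these separators.

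Grohe [4] and Carmesin and Kurkofka [2] obtain, respectively, quasi-4-connected and internally 4-connected minors from tangles of order four. These minors may still have vertices of degree three. Removing such vertices without separating the roots is the main difficulty in the Theorem.

### What is new

The new contribution is the Lemma in Section 3 and its short proof. We choose a vertex of degree three that has a neighbour of larger degree. With this choice, one count of neighbours shows that one side of a 4-separator meets the other separator in a single vertex. That side then has no vertex of degree at least four, although it contains a root. This removes the case analysis of [1], and it names two edges of which one can be contracted.

The remaining ingredients are known, and we prove them in full. The argument for $k\le 3$ is essentially that of [1], as is the idea of comparing two 4-separators through one vertex. Step 2 in Section 4 is a standard "cycle or claw" argument, found for example in [2, Section 3].

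The only result we quote is the following form of Menger's theorem [3, Theorem 3.3.1].

> If $Y$ and $Z$ are sets of at least three vertices each in a 3-connected graph, then there are three disjoint paths from $Y$ to $Z$, each meeting $Y$ only in its first vertex and $Z$ only in its last. Paths with a single vertex are allowed.

## 2. Pockets

For $F\subseteq V(G)$, let $N(F)$ be the set of vertices outside $F$ that have a neighbour in $F$. We identify components with their vertex sets.

Suppose that $\kappa_G(X)\ge k$. A *pocket* is a non-empty set $F$ of non-roots with $|N(F)|<k$. It need not be connected. For a pocket $F$, let $G_F$ be obtained from $G-F$ by making $N(F)$ a clique. We use four simple facts.

**(a)** *Every root has degree at least $k$.* Otherwise, as $|X|\ge k+1$, its neighbourhood would separate it from another root.

**(b)** *If $|S|<k$ and $G-S$ is disconnected, then some component of $G-S$ is a pocket.* Indeed, at most one component contains roots.

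**(c)** *If $F\ne\emptyset$, $|N(F)|<k$, and some root lies outside $F\cup N(F)$, then $F$ is a pocket.* Otherwise $F$ would contain a root, and $N(F)$ would separate $X$.

**(d)** *If $F$ is a pocket, then $\kappa_{G_F}(X)\ge k$.* Let $S\subseteq V(G_F)$ with $|S|<k$. Any two roots outside $S$ are joined by a path in $G-S$. Replacing each passage of this path through $F$ by an edge of the clique $N(F)$ gives a path in $G_F-S$.

## 3. The contraction lemma

In this section $k=4$.

**Lemma.** *Suppose that $\kappa_G(X)\ge 4$ and that*

> $(*)$ *every pocket is a single vertex with exactly three neighbours, and these neighbours are pairwise non-adjacent.*

*Let $y$ be a vertex of degree three with neighbours $a,b,c$, where $c$ has degree at least four. Then $\kappa_{G/ay}(X)\ge 4$ or $\kappa_{G/by}(X)\ge 4$.*

**Proof.** By (a), $y$ is not a root. So $\{y\}$ is a pocket, and $a$ is not adjacent to $b$. Suppose that both conclusions fail.

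*Two separators.* Some set $S_0$ of at most three vertices separates $X$ in $G/ay$. It contains $a$, since otherwise it would separate $X$ in $G$ as well. Put $S=S_0\cup\{y\}$. Then $G-S=(G/ay)-S_0$, so we can choose two components of $G-S$ that contain roots. The neighbourhood of each is a subset of $S$ that separates $X$. Hence it equals $S$, and $|S|=4$. In particular, both components contain a neighbour of $y$. So one of them, $B$, contains $b$, and the other, $C$, contains $c$.

In the same way, $G/by$ gives a set $T$ of four vertices and two components $A,D$ of $G-T$. Each of $A,B,C,D$ contains a root, and

$$
\begin{aligned}
N(B)=N(C)&=S\supseteq\{y,a\}, &\qquad b&\in B, &\quad c&\in C,\\
N(A)=N(D)&=T\supseteq\{y,b\}, &\qquad a&\in A, &\quad c&\in D.
\end{aligned}
$$

*We may assume that $S\cap A=\{a\}$.* Every vertex of $N(C\cap D)$ lies in $S\cup T$. None lies in $A\cup B$, because no edge joins $D$ to $A$ or $C$ to $B$. Thus

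$$N(C\cap D)\subseteq (S\setminus A)\cup(T\setminus B).$$

Suppose that $|S\cap A|\ge 2$ and $|T\cap B|\ge 2$. Then $S\setminus A$ and $T\setminus B$ have at most two elements each, and both contain $y$. So $|N(C\cap D)|\le 3$. By (c), applied with a root in $A$, the set $C\cap D$ is a pocket. It contains the vertex $c$ of degree at least four, contrary to $(*)$.

Hence $S\cap A=\{a\}$ or $T\cap B=\{b\}$. By symmetry, assume the former.

*Every vertex of $A$ has degree at most three.* The connected set $C\cup\{a\}$ meets both $A$ and $D$, so it contains a vertex $z\in T$. As $a\notin T$, we have $z\in C$, and hence $z\ne y,b$. Write $T=\{y,b,z,w\}$, and split $A\setminus\{a\}$ into

$$P=A\cap B\qquad\text{and}\qquad Q=A\setminus(B\cup\{a\}).$$

Since $S\cap A=\{a\}$, the set $Q$ avoids $B\cup S$. So no edge joins $Q$ to $B$, and in particular none joins $Q$ to $P\cup\{b\}$. No edge joins $P\subseteq B$ to $z\in C$. The only neighbour of $y$ in $A$ is $a$. As $N(A)=T$, it follows that

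$$N(P)\subseteq\{a,b,w\}\qquad\text{and}\qquad N(Q)\subseteq\{a,z,w\}.$$

By (c), applied with a root in $D$, each of $P$ and $Q$ is empty or a pocket.

The vertex $b\in T$ has a neighbour in $A$. This neighbour is neither $a$ nor in $Q$, so $P\neq\emptyset$. By $(*)$, the set $P$ is a single vertex $p$ of degree three, and $a$ is adjacent to neither $b$ nor $w$.

If $Q=\emptyset$, then all neighbours of $a$ therefore lie in $\{y,p,z\}$. Otherwise $(*)$ shows that $Q$ is a single vertex $q$ of degree three and that $a$ is not adjacent to $z$. Then all neighbours of $a$ lie in $\{y,p,q\}$.

So every vertex of $A=\{a\}\cup P\cup Q$ has degree at most three. But $A$ contains a root, which contradicts (a). ∎

## 4. Proof of the Theorem

It suffices to prove (ii) for $k\le 3$ and (i) for $k=4$. Fix $k$, and let $(G,X)$ be a counterexample with $|V(G)|$ minimum. Then $G$ itself is not $k$-connected.

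**Step 1: $k=4$, and $G$ is 3-connected.** Suppose that deleting fewer than $\min\{k,3\}$ vertices leaves a disconnected graph. By (b), there is a connected pocket $F$ with $|N(F)|\le 2$. The graph $G_F$ has at most one edge that is not in $G$, and this edge can be replaced by a path through $F$. So $G_F$ is a topological $X$-minor of $G$. By (d) and transitivity, it is a smaller counterexample, a contradiction.

Hence $G$ is $\min\{k,3\}$-connected. Since $G$ is not $k$-connected, we have $k=4$.

By minimality and transitivity, we now know that

> $(\dagger)$ no $X$-minor $G'$ of $G$ with fewer vertices satisfies $\kappa_{G'}(X)\ge 4$.

**Step 2: $G$ satisfies $(*)$.** Let $F$ be a pocket, and put $U=N(F)$ and $H=G[F\cup U]$. Some root lies outside $F\cup U$, so $|U|=3$ by Step 1.

Suppose that $H$ contains a cycle. Menger's theorem gives three disjoint paths from this cycle to $U$. They lie in $H$, because a path can leave $F$ only through $U$. Their first vertices divide the cycle into three arcs. Contract each path into its end in $U$, contract each arc to a single edge, and delete what remains of $F$. Only vertices of $F$ disappear, and $U$ becomes a triangle. So $G_F$ is an $X$-minor of $G$, which by (d) contradicts $(\dagger)$.

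Thus $H$ is a forest. The vertices of $F$ have degree at least three in $H$, so all leaves of $H$ lie in $U$. A forest with two vertices of degree at least three has at least four leaves. Hence $F$ is a single vertex, with neighbourhood $U$. As $H$ has no cycle, no two vertices of $U$ are adjacent. This proves $(*)$.

**Step 3: the contradiction.** Since $G$ is not 4-connected, (b) and $(*)$ give a vertex of degree three. The graph $G$ is connected, it has minimum degree at least three, and its roots have degree at least four. So some vertex $y$ of degree three has a neighbour $c$ of degree at least four.

By the Lemma, contracting the non-root $y$ into a suitable one of its other two neighbours gives a smaller $X$-minor $G'$ with $\kappa_{G'}(X)\ge 4$. This contradicts $(\dagger)$. ∎

## 5. Comparison with the original proof

Both proofs pass through property $(*)$. In [1] it comes from Claims 1–4, which compare 3-separators with 4-separators. Here it comes from Step 2, which uses the same operation $G\mapsto G_F$ as the case $k\le3$.

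The main saving comes after $(*)$. From that point, [1] needs three further stages:

1. It proves three statements about the corners of two crossing separators (Claim 5).
2. It shows that no 3-separator contains a root, by a three-way case distinction with repeated submodular counts (Claim 6).
3. It analyses the corners again to find another 3-separator that does contain a root.

The Lemma replaces all three stages by one count of $N(C\cap D)$ and one count of the neighbours of $a$.
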